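\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BST}{\ensuremath{\mathsf{BST}}\xspace}
\newcommand{\BSTuC}{\ensuremath{\mathsf{BST}{\otimes}}\xspace}
\newcommand{\BSTC}{\ensuremath{\mathsf{BST}{\times}}\xspace}
\newcommand{\NEXPTIME}{\ensuremath{\mathsf{NEXPTIME}}\xspace}
\newcommand{\HF}{\ensuremath{\mathsf{HF}}\xspace}
\newcommand{\e}{\varnothing}
\newcommand{\rk}{\operatorname{rk}}

\title{Cartesian Products in Boolean Set Theory:\\ A Short Uniform Proof of \NEXPTIME-Completeness}
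\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cantone and Ursino have shown that ordinary, finite, and hereditarily finite satisfiability are \NEXPTIME-complete for Boolean set theory extended with either the unordered or the ordered Cartesian product. We give a short proof that treats the two products together. It includes the upper bounds for the unordered product, which their proof takes from an earlier paper.

For the lower bounds, we represent an exponential grid by a Cartesian power and adjacency by a monotone term. For the upper bounds, a certificate is a list of membership profiles. To turn it into a model, we label the nodes of a finite forest with distinct leaves, and extend the labelling to all hereditarily finite sets by recursion on rank. The same construction serves all three notions of satisfiability.
\end{abstract}

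\noindent\textbf{Keywords:} computable set theory; Boolean set theory; Cartesian products; finite satisfiability; \NEXPTIME-completeness; set constraints.

\section{Introduction}

The formulae of Boolean set theory (\BST) are the propositional combinations of equations between terms formed with union, intersection, and difference. The languages \BSTuC and \BSTC arise by allowing one further operation, respectively
\[
 A\otimes B=\bigl\{\{a,b\}:a\in A,\ b\in B\bigr\}
 \quad\text{and}\quad
 A\times B=\bigl\{\langle a,b\rangle:a\in A,\ b\in B\bigr\},
\]
where $\langle a,b\rangle=\{\{a\},\{a,b\}\}$ is Kuratowski's pair.

In~\cite{CU24}, Cantone and Ursino placed the satisfiability problems for \BSTuC in \NEXPTIME. In~\cite{CU26}, they obtained the same upper bounds for \BSTC, together with matching lower bounds for both languages. The two papers combine to give the following result.

\begin{theorem}[Main result; Cantone and Ursino]\label{thm:main}
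In both \BSTuC and \BSTC, each of the ordinary, finite, and hereditarily finite satisfiability problems is \NEXPTIME-complete. This remains true when the input is restricted to normalized conjunctions (Section~\ref{sec:normal}).
\end{theorem}

In the present paper, we prove the whole theorem by one reduction and one model construction. The only result we quote is the hardness of the tiling problem that is also the starting point in~\cite{CU26}.

For the lower bounds, we use Hausdorff's ordered pair~\cite{Hausdorff}, which can be formed with either product. The grid is then a Cartesian power of a two-element set, and adjacency is a propositional formula in the binary coordinates, read as a term. This term involves no set difference, so in an arbitrary model it contains at least the elements it is meant to contain. That is all soundness requires. In particular, we need not force grid positions to have disjoint sets of representatives, as the branching construction of~\cite{CU26} does.

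For the upper bounds, we keep the ideas behind the certificates of~\cite{CU24,CU26}: membership profiles, accessibility, and a weak order. We express the last two as conditions on a single list of profiles. The main simplification lies in the passage from a certificate to a model. In~\cite{CU26}, blocks of elements are first populated by a counting argument and then completed according to one of two schedules, while an invariant tracks the origin of every pair. We instead give each profile a witness built from its own private non-pairs, and then assign a profile to every other hereditarily finite set by a fixed recursive rule.

This construction is related to work on set constraints over ground terms. Describing a solution by a labelling of all terms is standard there~\cite{AKVW,BGW,GTT}, and Charatonik and Pacholski~\cite{CP} treat negative constraints by extending a finite family of witnesses to a full solution. It is also known that an infinite signature can make negative constraints easier; see, for example,~\cite{NMT}. In our setting the sets that are not pairs play the part of infinitely many constants. No theorem from these papers is used.

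Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:grid} and~\ref{sec:hard} contain the reduction, and Section~\ref{sec:upper} proves the upper bounds. Section~\ref{sec:discussion} comments on the scope of the argument.

\section{Languages, pairs, and preliminaries}\label{sec:prelim}

\subsection{Syntax and semantics}

Throughout, $*$ stands for one of the two products, and $[a,b]$ for the corresponding pair, $\{a,b\}$ or $\langle a,b\rangle$. Thus $A*B=\{[a,b]:a\in A,\ b\in B\}$. A \emph{pair} is a set of the form $[a,b]$, where $a=b$ is allowed.

\emph{Terms} are built from variables with $\cup,\cap,\setminus,*$, and \emph{formulae} are propositional combinations of equations between terms. We abbreviate $s\cup t=t$ as $s\subseteq t$, and $x\setminus x$ as $\e$. An assignment $M$ gives each variable a well-founded set as its value, and $Mt$ is the resulting value of the term $t$. Let $\rk a$ be the rank of a set $a$, and let \HF be the set of hereditarily finite sets, that is, of sets of finite rank. A model of a formula is \emph{finite} if the values of its variables are finite, and \emph{hereditarily finite} (HF) if they belong to \HF. \emph{Ordinary} models are unrestricted. All four operations preserve both finiteness and membership in \HF.

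We need three elementary properties of pairs.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $[a,b]=[a',b']$ if and only if either $a=a'$ and $b=b'$, or $*$ is $\otimes$ and $a=b'$ and $b=a'$.
\item\label{P2} $\rk[a,b]$ exceeds $\rk a$ and $\rk b$, and $[a,b]\in\HF$ if and only if $a,b\in\HF$.
\item\label{P3} The von Neumann integers $3,4,5,\ldots$ are not pairs, since they have more than two elements.
\end{enumerate}

\subsection{Normalized conjunctions}\label{sec:normal}

A conjunction is \emph{normalized} if all its conjuncts are of the forms
\[
 x=y\cup z,\qquad x=y\setminus z,\qquad x=y*z,\qquad x\ne y,
\]
with $x,y,z$ variables. The following routine lemma is needed only for the lower bounds.

\begin{lemma}[Normalization]\label{lem:normal}
Any conjunction of equations and disequalities can be converted in polynomial time into a normalized conjunction that is equisatisfiable with it in each of the three senses.
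\end{lemma}
\begin{proof}
Name every compound subterm by a new variable, defined by an equation in terms of the names of its two arguments, and replace the sides of the original conjuncts by their names. Then rewrite $x=y$ as $x=y\cup y$, and $x=y\cap z$ as $w=y\setminus z\wedge x=y\setminus w$ with $w$ new. A model of the result satisfies the original conjunction. Conversely, a model of the original conjunction extends to the new variables by their definitions, and the extension is finite or HF if the given model is.
\end{proof}

\subsection{The tiling problem}

An instance consists of an integer $n\ge1$ written in unary, a finite set $D$ of tiles, a tile $d_\star\in D$, and relations $H,V\subseteq D^2$. A \emph{solution} is a map $\tau\colon\{0,\ldots,2^n-1\}^2\to D$ such that $\tau(0,0)=d_\star$ and
\[
 \bigl(\tau(x,y),\tau(x+1,y)\bigr)\in H,\qquad
 \bigl(\tau(x,y),\tau(x,y+1)\bigr)\in V
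\]
whenever the positions concerned lie in the grid. Deciding whether a solution exists is \NEXPTIME-hard; see~\cite{Furer} and~\cite[Section~4.2]{Baader}.

\section{Encoding a grid by a Cartesian power}\label{sec:grid}

In this section and the next, we do not distinguish a term from its value under the assignment at hand. Fix two variables $T_0,T_1$. For terms $A,B$, put
\[
 A\boxtimes B=(A*T_0)*(B*T_1).
\]
Given elements $\theta_0\in T_0$ and $\theta_1\in T_1$, put $h(a,b)=\bigl[[a,\theta_0],[b,\theta_1]\bigr]$. Then
\begin{equation}\label{eq:box}
 A\boxtimes B\supseteq\{h(a,b):a\in A,\ b\in B\},
\end{equation}
with equality if $T_0$ and $T_1$ are singletons.

\begin{lemma}[Hausdorff's pair]\label{lem:hausdorff}
If $\theta_0\ne\theta_1$, then $h(a,b)=h(a',b')$ implies $a=a'$ and $b=b'$.
\end{lemma}
\begin{proof}
We apply \ref{P1} repeatedly. If $[a,\theta_0]=[a',\theta_0]$ and $[b,\theta_1]=[b',\theta_1]$, then $a=a'$ and $b=b'$. Otherwise $*$ is $\otimes$, and $[a,\theta_0]=[b',\theta_1]$ and $[b,\theta_1]=[a',\theta_0]$. As $\theta_0\ne\theta_1$, this forces $a=\theta_1=a'$ and $b=\theta_0=b'$.
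\end{proof}

Fix a tiling instance. Identify a position $(x,y)$ with the word $u=x_1\cdots x_ny_1\cdots y_n\in\{0,1\}^{2n}$ of its binary digits, where $x_1$ and $y_1$ are the least significant ones. The relations $x'=x$ and $x'=x+1$ are defined by the propositional formulae
\[
 \bigwedge_{j=1}^n(x_j\leftrightarrow x'_j)
 \quad\text{and}\quad
 \bigvee_{i=1}^n\Bigl(\neg x_i\wedge x'_i\wedge\bigwedge_{j<i}(x_j\wedge\neg x'_j)\wedge\bigwedge_{j>i}(x_j\leftrightarrow x'_j)\Bigr).
\]
For $u=(x,y)$ and $v=(x',y')$, we thus obtain formulae $\eta_H(u,v)$ and $\eta_V(u,v)$ of size $O(n^2)$ expressing ``$x'=x+1$ and $y'=y$'' and ``$x'=x$ and $y'=y+1$'', respectively. After expanding $\leftrightarrow$, both are built from literals with $\wedge$ and $\vee$ alone.

Let $T=T_0\cup T_1$, and define
\[
 G=T\boxtimes\cdots\boxtimes T,\qquad O=T_0\boxtimes\cdots\boxtimes T_0,
\]
each with $2n$ factors associated to the left. Let $G_j^b$ be $G$ with its $j$th factor replaced by $T_b$. For $R\in\{H,V\}$, let $E_R$ be the term obtained from $\eta_R$ by replacing $\wedge$ with $\cap$, $\vee$ with $\cup$, and the literals as follows:
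\[
 u_j\mapsto G_j^1\boxtimes G,\qquad \neg u_j\mapsto G_j^0\boxtimes G,\qquad
 v_j\mapsto G\boxtimes G_j^1,\qquad \neg v_j\mapsto G\boxtimes G_j^0.
\]
Each argument of $\boxtimes$ occurs once in its definition, so $G$, $O$, and $G_j^b$ have size $O(n)$, and $E_R$ has size $O(n^3)$.

Given $\theta_0\in T_0$ and $\theta_1\in T_1$, encode positions and pairs of positions by
\[
 \gamma(u)=h\bigl(\cdots h\bigl(h(\theta_{u_1},\theta_{u_2}),\theta_{u_3}\bigr)\cdots,\theta_{u_{2n}}\bigr),
 \qquad f(u,v)=h\bigl(\gamma(u),\gamma(v)\bigr).
\]

\begin{lemma}[Positions and adjacency]\label{lem:grid}
For every assignment and all $\theta_0\in T_0$, $\theta_1\in T_1$, and $R\in\{H,V\}$,
\[
 G\supseteq\{\gamma(u):u\in\{0,1\}^{2n}\},\qquad
 O\supseteq\{\gamma(0\cdots0)\},\qquad
 E_R\supseteq\{f(u,v):\eta_R(u,v)\}.
\]
If $T_0$ and $T_1$ are distinct singletons, then $f$ is injective and the three inclusions are equalities.
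\end{lemma}
\begin{proof}
If $\theta_0\ne\theta_1$, then $\gamma$ and $f$ are injective by Lemma~\ref{lem:hausdorff}. Repeated use of~\eqref{eq:box} gives the claims for $G$ and $O$, and likewise $G_j^b\supseteq\{\gamma(u):u_j=b\}$, with equality for singletons. One more use gives the claim for $E_R$ with a literal in place of $\eta_R$. It extends to $\eta_R$ by induction on subformulae, since images under $f$ satisfy $f(X\cup Y)=f(X)\cup f(Y)$ and $f(X\cap Y)\subseteq f(X)\cap f(Y)$, with equality when $f$ is injective.
\end{proof}

\section{Tiling constraints and the lower bounds}\label{sec:hard}

Take a further variable $C_d$ for each tile $d$, and let $\Psi$ be the conjunction of
\begin{gather}
 T_0\ne\e,\qquad T_1\ne\e,\qquad G\subseteq\bigcup_{d\in D}C_d,\qquad O\subseteq C_{d_\star},\label{eq:cover}\\
 (C_d\boxtimes C_{d'})\cap E_R=\e\qquad\text{for } R\in\{H,V\}\text{ and }(d,d')\in D^2\setminus R.\label{eq:forbid}
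\end{gather}

\begin{proposition}[Lower bounds]\label{prop:lower}
For either product, ordinary, finite, and HF satisfiability of normalized conjunctions are \NEXPTIME-hard.
\end{proposition}
\begin{proof}
The formula $\Psi$ can be written down in polynomial time. By Lemma~\ref{lem:normal}, it suffices to show that any model of $\Psi$ yields a solution of the tiling instance, and that any solution yields an HF model.

\emph{Soundness.} In a model of $\Psi$, pick $\theta_0\in T_0$ and $\theta_1\in T_1$, not necessarily distinct. By~\eqref{eq:cover} and Lemma~\ref{lem:grid}, we can choose for each position $u$ a tile $\tau(u)$ with $\gamma(u)\in C_{\tau(u)}$, taking $d_\star$ at the origin. If $\eta_R(u,v)$ holds, then $f(u,v)$ belongs to $E_R$ by Lemma~\ref{lem:grid}, and to $C_{\tau(u)}\boxtimes C_{\tau(v)}$ by~\eqref{eq:box}. Hence $(\tau(u),\tau(v))\in R$ by~\eqref{eq:forbid}, and $\tau$ is a solution.

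\emph{Completeness.} Given a solution $\tau$, put $T_0=\{0\}$, $T_1=\{1\}$, and $C_d=\{\gamma(u):\tau(u)=d\}$. These sets are in \HF, and they satisfy~\eqref{eq:cover} by the equality case of Lemma~\ref{lem:grid}. An element of $C_d\boxtimes C_{d'}$ has the form $f(u,v)$ with $\tau(u)=d$ and $\tau(v)=d'$. If it also lies in $E_R$, then $\eta_R(u,v)$ holds by the same lemma, so $(d,d')\in R$. This proves~\eqref{eq:forbid}.
\end{proof}

\section{Finite certificates and the upper bounds}\label{sec:upper}

\subsection{Lists of profiles}

Fix an arbitrary formula $\Phi$. Let $W$ be the set of all terms occurring in $\Phi$, subterms included, and let $\Pi\subseteq W$ consist of those of the form $s*t$. A \emph{profile} is a set $p\subseteq W$ that respects the Boolean operations: whenever the term on the left belongs to $W$,
\begin{align*}
 s\cup t\in p&\iff s\in p\text{ or }t\in p,\\
 s\cap t\in p&\iff s\in p\text{ and }t\in p,\\
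 s\setminus t\in p&\iff s\in p\text{ and }t\notin p.
\end{align*}
For profiles $p,q$, let $p\circ q$ be the set of all $s*t\in\Pi$ such that
\[
 s\in p\text{ and }t\in q,\qquad\text{or}\qquad
 {*}\text{ is }{\otimes}\text{ and }s\in q\text{ and }t\in p.
\]
Observe that $\e$ is a profile, that $p\circ q=\e$ if $p$ or $q$ is empty, and that $p\circ q=q\circ p$ when $*$ is $\otimes$.

\begin{definition}[Certificate]\label{def:cert}
A \emph{certificate} for $\Phi$ is a list $p_1,\ldots,p_m$ of profiles, with $m\ge0$ and repetitions allowed, satisfying the following conditions.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\Phi$ is true when each equation $s=t$ is read as ``every $p_k$ contains both or neither of $s,t$''.
\item\label{C2} If $p_k\cap\Pi\ne\e$, then $p_k\cap\Pi=p_i\circ p_j$ for some $i,j<k$.
\item\label{C3} If $p_i\circ p_j\ne\e$, then $p_k\cap\Pi=p_i\circ p_j$ for some $k$.
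\end{enumerate}
The certificate is \emph{strict} if in \ref{C3} one can always take $k>\max\{i,j\}$.
\end{definition}

Condition \ref{C2} and strictness are the counterparts of accessibility and of the weak order in~\cite{CU26}. As there, they come from comparing ranks.

\begin{lemma}[Necessity]\label{lem:necessity}
If $\Phi$ has a model $M$, then it has a certificate of length at most $2^{|W|+1}$, which can be taken strict if $M$ is finite.
\end{lemma}
\begin{proof}
For any set $a$, the set $\pi(a)=\{t\in W:a\in Mt\}$ is a profile. By \ref{P1},
\begin{equation}\label{eq:pi}
 \pi([a,b])\cap\Pi=\pi(a)\circ\pi(b).
\end{equation}
Let $U=\bigcup_{t\in W}Mt$. For each profile that occurs in $U$, select an element of least rank with that profile. If $M$ is finite, then so is $U$, and we also select an element of greatest rank with that profile. List the selected elements as $a_1,\ldots,a_m$ in order of nondecreasing rank, and put $p_k=\pi(a_k)$. Clearly $m\le2^{|W|+1}$.

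We have $Ms=Mt$ exactly when every element of $U$ lies in both or neither of these sets. This gives \ref{C1}.

If $p_k\cap\Pi\ne\e$, then $a_k=[a,b]$ for some $a,b\in U$. Let $a_i$ and $a_j$ be the selected elements of least rank with profiles $\pi(a)$ and $\pi(b)$. Their ranks are below $\rk a_k$ by \ref{P2}, so $i,j<k$, and \eqref{eq:pi} gives \ref{C2}.

If $p_i\circ p_j\ne\e$, then $c=[a_i,a_j]$ belongs to $U$ by~\eqref{eq:pi}. So $\pi(c)=p_k$ for some $k$, which gives \ref{C3}. If $M$ is finite, let $a_k$ be the selected element of greatest rank with profile $\pi(c)$. Then $\rk a_k\ge\rk c>\max\{\rk a_i,\rk a_j\}$, so $k>\max\{i,j\}$.
\end{proof}

\subsection{From a certificate to a model}

\begin{lemma}[Realization]\label{lem:realization}
If $\Phi$ has a certificate, then it has a model whose values are subsets of \HF. If the certificate is strict, this model is hereditarily finite.
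\end{lemma}
\begin{proof}
Let $p_1,\ldots,p_m$ be a certificate, and put $p_0=\e$. We define a labelling $\ell\colon\HF\to\{0,\ldots,m\}$ that takes each of the values $1,\ldots,m$ and such that, writing $\lambda(c)=p_{\ell(c)}$, every $c\in\HF$ satisfies
\begin{equation}\label{eq:rule}
 \lambda(c)\cap\Pi=
 \begin{cases}
  \lambda(a)\circ\lambda(b)&\text{if }c=[a,b],\\
  \e&\text{if $c$ is not a pair.}
 \end{cases}
\end{equation}
The right-hand side is unambiguous by \ref{P1} and the symmetry of $\circ$ in the unordered case.

\emph{Step 1: witnesses.} Consider finite trees in which each inner node has a left and a right child, and each node has a label in $\{1,\ldots,m\}$. Call such a tree \emph{admissible} if $p_k\cap\Pi=\e$ for every leaf labelled $k$, and $p_k\cap\Pi=p_i\circ p_j$ for every inner node labelled $k$ whose left and right children are labelled $i$ and $j$. By \ref{C2} and induction on $k$, there is an admissible tree with root label $k$ for each $k=1,\ldots,m$. Take the disjoint union of these $m$ trees. Give its leaves distinct integers $\ge3$ as \emph{values}, and give each inner node the value $[a,b]$, where $a$ and $b$ are the values of its left and right children.

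Distinct nodes have distinct values. Suppose not, and take two distinct nodes with a common value of least possible rank. They are not both leaves, so by \ref{P3} both are inner nodes. By \ref{P1}, a child of one has the same value as a child of the other. These children are distinct nodes, and their value has smaller rank by \ref{P2}, a contradiction.

Let $F\subseteq\HF$ be the finite set of all values. For $c\in F$, let $\ell(c)$ be the label of the unique node with value $c$. The labels $1,\ldots,m$ all occur. The components of a pair in $F$ are again in $F$, and \eqref{eq:rule} holds on $F$ by admissibility.

\emph{Step 2: all other sets.} Define $\ell(c)$ for $c\in\HF\setminus F$ by recursion on rank. If $c=[a,b]$ and $\lambda(a)\circ\lambda(b)\ne\e$, let $\ell(c)$ be the \emph{largest} $k$ with $p_k\cap\Pi=\lambda(a)\circ\lambda(b)$. Such a $k$ exists by \ref{C3}, because $\ell(a)$ and $\ell(b)$ are nonzero in this case. In all other cases put $\ell(c)=0$. Now \eqref{eq:rule} holds throughout \HF.

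\emph{Step 3: the model.} Put $Mx=\{c\in\HF:x\in\lambda(c)\}$ for each variable $x$. We claim that
\[
 Mt=\{c\in\HF:t\in\lambda(c)\}\qquad\text{for all }t\in W,
\]
by induction on $t$. The Boolean cases hold because every $\lambda(c)$ is a profile. For a product $s*t\in W$, rule~\eqref{eq:rule} says that $s*t\in\lambda(c)$ exactly when $c=[a,b]$ for some $a,b\in\HF$ with $s\in\lambda(a)$ and $t\in\lambda(b)$. By the induction hypothesis, this means $c\in Ms*Mt$. Since $Ms*Mt\subseteq\HF$, the claim follows.

The profiles $\lambda(c)$ are exactly $p_1,\ldots,p_m$ and possibly $\e$. So $Ms=Mt$ holds if and only if every $p_k$ contains both or neither of $s,t$. By \ref{C1}, $M$ is a model of $\Phi$.

Finally, suppose that the certificate is strict. Since Step~2 takes the largest index, each set outside $F$ with label $k\ge1$ is a pair of sets with labels in $\{1,\ldots,k-1\}$. As $F$ is finite, induction on $k\ge1$ shows that only finitely many sets have label $k$. Sets with label $0$ belong to no $Mx$. Hence each $Mx$ is a finite subset of \HF, and so an element of \HF.
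\end{proof}

\begin{remark}
It matters that the trees share no nodes. Two different profiles may be derived in \ref{C2} from the same $p_i$ and $p_j$, as can happen when $y*z$ has to split into two disjoint nonempty sets. With a single witness per profile, both would then claim the same pair. Distinct leaves prevent this for either product.
\end{remark}

\subsection{The decision procedure}

\begin{proposition}[Upper bounds]\label{prop:upper}
For either product, ordinary, finite, and HF satisfiability of arbitrary formulae are in \NEXPTIME.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:necessity} and~\ref{lem:realization}, $\Phi$ is satisfiable if and only if it has a certificate of length at most $2^{|W|+1}$. By the same lemmas, finite satisfiability and HF satisfiability are both equivalent to the existence of a strict certificate of length at most $2^{|W|+1}$. So we guess a list of $m\le2^{|W|+1}$ subsets of $W$, and check that they are profiles and satisfy \ref{C1}--\ref{C3}, in the strict form where required. The check runs over triples of indices and takes time polynomial in $m$ and $|\Phi|$. As $|W|\le|\Phi|$, the total time is $2^{O(|\Phi|)}$.
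\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:lower} gives hardness already for normalized conjunctions, and Proposition~\ref{prop:upper} gives membership for all formulae.
\end{proof}

\section{Discussion and conclusions}\label{sec:discussion}

The proof uses only properties \ref{P1}--\ref{P3} of pairs, which is why the two products need no separate treatment. It also gives, for both languages, two facts proved in~\cite{CU26} for \BSTC: finite and HF satisfiability coincide, and every satisfiable formula has a model whose values have rank at most $\omega$.

It is shown in~\cite{CU26} that pairs with the same component profiles may have to receive arbitrarily many different profiles. Lemma~\ref{lem:realization} confines this phenomenon to the finite set $F$. Outside $F$, the profile of a pair is determined by the profiles of its components. The algorithm never constructs $F$ or the model, so their sizes play no role.

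The argument does not cover a language containing both products. A Kuratowski pair is itself an unordered pair, so the two versions of rule~\eqref{eq:rule} would then have to be satisfied at the same sets.

\end{document}
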